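\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\PV}{P.\!V.}
\newcommand{\dom}{Q(\Omega)}
\newcommand{\En}{\mathcal{E}_{s,F}}
\newcommand{\Cal}{\mathcal{C}_{s,F}}
\newcommand{\Adm}{\mathcal{A}_{s}}
\newcommand{\AdmW}{\mathcal{A}'_{s,t_0}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Ke}{K_\varepsilon}
\newcommand{\Exc}{\mathrm{E}}

\title[The fractional calibration and Young's inequality]{The calibration for the fractional Laplacian through Young's inequality}
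\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Cabr\'e, Erneta, and Felipe-Navarro that associates a calibration to a field of extremals of a fractional semilinear equation. The main point of the theorem is that the calibration lies below the energy. We show that this holds for each pair of points separately, where it reduces to Young's inequality for an increasing function and its inverse. Its proof consists of covering a rectangle by two sets.

The field is never differentiated with respect to its parameter, and hence the argument applies under weaker assumptions. It also yields a Weierstrass representation formula and the uniqueness of the minimizer.
\end{abstract}

\maketitle

\section{Introduction}

A solution of an elliptic variational problem minimizes the energy when it is one leaf of a foliation by solutions, provided that the competitors stay in the foliated region. This principle goes back to Weierstrass. It is proved by means of a \emph{calibration}, a functional which touches the energy from below at the solution and depends only on the Dirichlet data.

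Cabr\'e, Erneta, and Felipe-Navarro~\cite{CEF1} found such a calibration for the energy
\[
\En(w):=\frac{c_{n,s}}{4}\iint_{\dom}\frac{|w(x)-w(y)|^2}{|x-y|^{n+2s}}\d x\d y-\int_\Omega F(w(x))\d x .
\]
Here $s\in(0,1)$, $F\in C^1(\R)$, $\Omega\subset\R^n$ is a bounded domain, $\Omega^c=\R^n\setminus\Omega$, and
\[
\dom:=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c).
\]
Critical points of $\En$ solve $\Ds u=F'(u)$ in $\Omega$, where $c_{n,s}>0$ is a constant and
\[
\Ds u(x)=c_{n,s}\PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\d y .
\]
Our aim is to give a simpler proof of their theorem. Its only ingredient, besides the definition of the fractional Laplacian, is that of any two leaves one lies above the other.

\subsection{Calibrations and fields}

We keep the terminology of~\cite{CEF1}. Let $\mathcal E$ and $\mathcal C$ be functionals on a class $\mathcal A$ of functions in $\R^n$, and let $u\in\mathcal A$. By a \emph{competitor} we mean a function $w\in\mathcal A$ with $w=u$ in $\Omega^c$.

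\begin{definition}\label{def:calib}
Consider the following properties:
\begin{enumerate}[label=($\mathcal C$\arabic*)]
\item\label{C1} $\mathcal C(u)=\mathcal E(u)$;
\item\label{C2} $\mathcal C(w)\le\mathcal E(w)$ for every competitor $w$;
\item\label{C3} $\mathcal C$ takes the same value at all competitors;
\end{enumerate}
\begin{enumerate}[label=($\mathcal C$\arabic*$'$),start=3]
\item\label{C3p} $\mathcal C(u)\le\mathcal C(w)$ for every competitor $w$.
\end{enumerate}
We call $\mathcal C$ a \emph{calibration} for $\mathcal E$ and $u$ if it satisfies \ref{C1}, \ref{C2}, and either \ref{C3} or the weaker \ref{C3p}. When \ref{C3} holds, $\mathcal C$ is said to be a \emph{null-Lagrangian}.
\end{definition}

A calibration makes $u$ a minimizer, since for every competitor
\begin{equation}\label{chain}
\mathcal E(u)=\mathcal C(u)\le\mathcal C(w)\le\mathcal E(w).
\end{equation}

\begin{definition}\label{def:field}
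Let $I\subset\R$ be an interval. A \emph{$C^2$ field in $\R^n$} is a family of functions $\{u^t\}_{t\in I}$, called \emph{leaves}, such that $u^t(x)$ is of class $C^2$ in $(x,t)\in\R^n\times I$ and strictly increasing in $t$.
\end{definition}

Each point $(x,\lambda)$ of the region
\[
\mathcal G:=\{(x,u^t(x)) : x\in\R^n,\ t\in I\}
\]
lies on exactly one leaf, whose parameter we denote by $t(x,\lambda)$. That is,
\begin{equation}\label{leaf}
u^{t(x,\lambda)}(x)=\lambda .
\end{equation}
This \emph{leaf-parameter function} is continuous, because for $\tau\in I$ the sets $\{t>\tau\}=\{\lambda>u^\tau(x)\}$ and $\{t<\tau\}=\{\lambda<u^\tau(x)\}$ are open in $\mathcal G$.

\subsection{Nonlocal calibrations}

For the classical theory of fields we refer to~\cite{AAC,GH}. In the nonlocal setting, calibrations were introduced independently by Cabr\'e~\cite{Cabre}, for nonlocal perimeters in the presence of a foliation, and by Pagliari~\cite{Pagliari}, for the nonlocal total variation. They have recently been applied to the minimality of cones for the fractional perimeter~\cite{NP,Palatucci}.

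For the fractional Laplacian, the result is the following.

\begin{theorem}[{\cite[Theorem~1.3]{CEF1}}]\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded domain, $s\in(0,1)$, and $F\in C^1(\R)$. Let $\{u^t\}_{t\in I}$ be a $C^2$ field in $\R^n$ with $|u^t(x)|+|\partial_tu^t(x)|$ bounded in $\R^n\times I$, and fix $t_0\in I$. On the class
\[
\Adm:=\{w\in C^0(\R^n)\cap L^\infty(\R^n) : \operatorname{graph}w\subset\mathcal G\}
\]
consider the functional
\begin{equation}\label{calib}
\begin{split}
\Cal(w):={}&c_{n,s}\PV\iint_{\dom}\int_{u^{t_0}(x)}^{w(x)}\frac{u^t(x)-u^t(y)}{|x-y|^{n+2s}}\bigg|_{t=t(x,\lambda)}\d\lambda\d x\d y\\
&-\int_\Omega F(w(x))\d x+\frac{c_{n,s}}{4}\iint_{\dom}\frac{|u^{t_0}(x)-u^{t_0}(y)|^2}{|x-y|^{n+2s}}\d x\d y .
\end{split}
\end{equation}
Then, for $\mathcal E=\En$, $\mathcal C=\Cal$, and $u=u^{t_0}$, the following statements hold.
\begin{enumerate}[label={\rm(\alph*)}]
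\item Properties {\rm\ref{C1}} and {\rm\ref{C2}} are satisfied.
\item If
\begin{equation}\label{supersub}
\begin{split}
\Ds u^t-F'(u^t)&\ge0\quad\text{in }\Omega\quad\text{for }t\ge t_0,\\
\Ds u^t-F'(u^t)&\le0\quad\text{in }\Omega\quad\text{for }t\le t_0,
\end{split}
\end{equation}
then {\rm\ref{C3p}} is satisfied, and $u^{t_0}$ minimizes $\En$ among the functions of $\Adm$ that agree with it in $\Omega^c$.
\item If $\Ds u^t=F'(u^t)$ in $\Omega$ for all $t\in I$, then {\rm\ref{C3}} is satisfied. Thus $\Cal$ is a calibration, and every leaf minimizes $\En$ among the functions of $\Adm$ that agree with it in $\Omega^c$.
\end{enumerate}
\end{theorem}

As in~\cite{CEF1}, the principal value is the limit as $\varepsilon\downarrow0$ of the integrals over $\dom\cap\{|x-y|>\varepsilon\}$. We will check that it exists for every competitor.

The functional \eqref{calib} is designed so that \ref{C1}, \ref{C3}, and \ref{C3p} are immediate, and the difficulty lies in \ref{C2}. In~\cite[Lemmas~4.4 and~4.5]{CEF1} this property is obtained from a second formula for the truncated calibration. To derive that formula, the authors change variables from $\lambda$ to $t$, symmetrize, split the resulting integrals in $t$, prove that the pieces converge using the bound on $\partial_tu^t$, and integrate an exact differential. They then estimate one of the terms by monotonicity and integrate a second exact differential.

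In~\cite{CEF2} the same authors extend the construction to general nonlocal Lagrangians. There the field is again $C^1$ in $t$, and the convergence of the integrals is assumed. Minimality alone can also be approached by sliding the leaves, as in~\cite{PSV}. That method needs an existence and regularity theory for minimizers and does not give \ref{C2}.

\subsection{The role of Young's inequality}

Fix two points $x$ and $y$. Following the leaves from $x$ to $y$ defines an increasing map $\lambda\mapsto u^{t(x,\lambda)}(y)$, and following them back from $y$ to $x$ defines its inverse. Our observation is that, once the squares are expanded, the contribution of the pair $\{x,y\}$ to $\En(w)-\Cal(w)$ is a positive multiple of the deficit in Young's inequality
\begin{equation}\label{young}
ab\le\int_0^ah+\int_0^bh^{-1}.
\end{equation}
Here $h$ is the map above, translated so that $h(0)=0$, and $a$ and $b$ are the values of $w-u^{t_0}$ at $x$ and $y$. Hence we need no second formula for the calibration, no change of variables from $\lambda$ to $t$, and no derivative in $t$.

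Inequality \eqref{young} is due to Young~\cite{Young}; see also~\cite[Theorem~156]{HLP}. We do not take it for granted, but prove it below by the classical comparison of areas. In hindsight, the two lemmas of~\cite{CEF1} amount to a proof of it by calculus, carried out under the integral sign. From~\cite{CEF1} we take the functional \eqref{calib}, its expression \eqref{ELform}, and the deduction of (b) and (c) from that expression. Truncating the kernel and using its symmetry is common to~\cite{Cabre,CEF1}, and the leaves through two points are already compared in the calibration of~\cite{Cabre}.

\subsection{Outline of the article}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:weak} we check that the same proof covers a class of fields larger than that of~\cite[Section~4]{CEF1}, and we record the representation formula and the uniqueness of the minimizer. Appendix~\ref{sec:general} gives the corresponding two-point inequality for general Lagrangians.

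\section{The calibration for the fractional Laplacian}\label{sec:proof}

We work under the hypotheses of Theorem~\ref{thm:main} and write $u=u^{t_0}$. For $\varepsilon>0$, let $\Ke(z)=c_{n,s}|z|^{-n-2s}$ if $|z|>\varepsilon$ and $\Ke(z)=0$ otherwise. This kernel is even and integrable. Given $w\in\Adm$, we set
\[
A(x,y):=\int_{u(x)}^{w(x)}\big(\lambda-u^{t(x,\lambda)}(y)\big)\d\lambda ,
\]
which is a bounded function. By \eqref{leaf}, the first term in \eqref{calib} is
\begin{equation}\label{pv}
\lim_{\varepsilon\downarrow0}\iint_{\dom}A(x,y)\,\Ke(x-y)\d x\d y .
\end{equation}

The next lemma is property \ref{C2} for a single pair of points.

\begin{lemma}\label{lem:two}
For all $w\in\Adm$ and all $x,y\in\R^n$,
\begin{equation}\label{two}
\tfrac12|u(x)-u(y)|^2+A(x,y)+A(y,x)\le\tfrac12|w(x)-w(y)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=w-u$ and
\[
B(x,y):=\int_{u(x)}^{w(x)}\big(u^{t(x,\lambda)}(y)-u(y)\big)\d\lambda ,
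\]
so that $A(x,y)=v(x)\big(u(x)-u(y)\big)+\frac12v(x)^2-B(x,y)$. Expanding the square, we see that the right-hand side of \eqref{two} minus the left-hand side equals
\begin{equation}\label{excess}
\Exc(x,y):=B(x,y)+B(y,x)-v(x)v(y).
\end{equation}
We must show that $\Exc(x,y)\ge0$.

A leaf that is above (below) $u$ at $x$ is also above (below) $u$ at $y$. Hence $B\ge0$, and we may assume $v(x)v(y)>0$. Replacing $u^t$ by $-u^{-t}$ and $w$ by $-w$ leaves $B$ unchanged, so we may also assume that $v(x)$ and $v(y)$ are positive.

Then $v(x)v(y)$ is the area of the rectangle $R=(u(x),w(x))\times(u(y),w(y))$. Given $(\lambda,\mu)\in R$, either $t(y,\mu)\le t(x,\lambda)$ or $t(x,\lambda)\le t(y,\mu)$. Evaluating the two leaves at $y$ in the first case, and at $x$ in the second, we get
\[
u(y)<\mu\le u^{t(x,\lambda)}(y)\qquad\text{or}\qquad u(x)<\lambda\le u^{t(y,\mu)}(x).
\]
The points of $R$ satisfying the first condition fill an area at most $B(x,y)$, and those satisfying the second an area at most $B(y,x)$; see Figure~\ref{fig}. Therefore $v(x)v(y)\le B(x,y)+B(y,x)$.
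\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!10] plot[domain=0:4,samples=40] (\x,{0.2*\x*\x}) -- (4,0) -- cycle;
\fill[black!28] plot[domain=0:3.3166,samples=40] (\x,{0.2*\x*\x}) -- (0,2.2) -- cycle;
\draw[->] (0,0) -- (5,0) node[right] {$\lambda$};
\draw[->] (0,0) -- (0,3.4) node[above] {$\mu$};
\draw[thick,red] (0,0) rectangle (4,2.2);
\draw[thick] plot[domain=0:4.1,samples=40] (\x,{0.2*\x*\x});
\node[right] at (4.1,3.3) {$t\mapsto(u^t(x),u^t(y))$};
\node[below left] at (0,0) {$(u(x),u(y))$};
\node[below] at (4,0) {$w(x)$};
\node[left] at (0,2.2) {$w(y)$};
\node at (3.1,0.6) {$B(x,y)$};
\node at (1.2,1.4) {$B(y,x)$};
\node at (3.8,2.45) {$\Exc$};
\end{tikzpicture}
\caption{The two shaded regions cover the rectangle $R$ (in red). The part left over has area $\Exc(x,y)$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w\in\Adm$ with $w=u$ in $\Omega^c$. We first check that $\Cal(w)$ is well defined. Since $A(x,y)=0$ for $x\in\Omega^c$, Fubini's theorem gives
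\begin{equation}\label{fubini}
\iint_{\dom}A(x,y)\,\Ke(x-y)\d x\d y=\int_\Omega\int_{u(x)}^{w(x)}\Ds_\varepsilon u^t(x)\big|_{t=t(x,\lambda)}\d\lambda\d x,
\end{equation}
where
\begin{align*}
\Ds_\varepsilon u^t(x)&:=\int_{\R^n}\big(u^t(x)-u^t(y)\big)\Ke(x-y)\d y\\
&\phantom{:}=\frac12\int_{\R^n}\big(2u^t(x)-u^t(x+z)-u^t(x-z)\big)\Ke(z)\d z .
\end{align*}
As $t(x,w(x))$ is continuous in $\overline\Omega$, the parameters in \eqref{fubini} stay in a compact interval $J\subset I$. For $(x,t)\in\Omega\times J$, the second difference above is at most $C\min\{|z|^2,1\}$ in absolute value. Hence $\Ds_\varepsilon u^t(x)$ converges boundedly to $\Ds u^t(x)$, and the limit \eqref{pv} exists. Also, $\En(u)$ is finite because $u$ is bounded and locally Lipschitz. Writing $F(w(x))-F(u(x))=\int_{u(x)}^{w(x)}F'(\lambda)\d\lambda$ and using \eqref{leaf}, we obtain
\begin{equation}\label{ELform}
\Cal(w)=\En(u)+\int_\Omega\int_{u(x)}^{w(x)}\big\{\Ds u^t(x)-F'(u^t(x))\big\}\big|_{t=t(x,\lambda)}\d\lambda\d x .
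\end{equation}

(a) Taking $w=u$ in \eqref{ELform} gives \ref{C1}. Next, multiply \eqref{two} by $\frac12\Ke(x-y)$ and integrate over $\dom$. The terms $A(x,y)$ and $A(y,x)$ contribute equally, by symmetry, and thus
\begin{equation}\label{trunc}
\begin{split}
\iint_{\dom}\Big\{\tfrac14|u(x)-u(y)|^2&+A(x,y)\Big\}\Ke(x-y)\d x\d y\\
&\le\frac14\iint_{\dom}|w(x)-w(y)|^2\Ke(x-y)\d x\d y .
\end{split}
\end{equation}
Let $\varepsilon\downarrow0$, using monotone convergence in the two quadratic terms, and subtract $\int_\Omega F(w)\d x$. The result is $\Cal(w)\le\En(w)$, which is \ref{C2}.

(b) By \eqref{supersub}, the integrand in \eqref{ELform} is nonnegative for $\lambda\ge u(x)$ and nonpositive for $\lambda\le u(x)$. The inner integral is therefore nonnegative, whatever the sign of $w(x)-u(x)$. This proves \ref{C3p}, and minimality follows from \eqref{chain}.

(c) Now the integrand in \eqref{ELform} vanishes, which gives \ref{C3}. Since \eqref{supersub} holds for every choice of $t_0\in I$, every leaf is a minimizer by (b).
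\end{proof}

\begin{remark}
The exterior condition plays no role in \eqref{trunc}. Hence $\Cal(w)\le\En(w)$ for every $w\in\Adm$ for which the limit \eqref{pv} exists.
\end{remark}

\section{Weaker assumptions on the field, and the excess}\label{sec:weak}

In~\cite[Section~4]{CEF1} the theorem is also proved for leaves that may be irregular, and may touch, away from $\Omega$. The following is Definition~4.1 of that paper, without the requirements that $u^t$ be $C^1$ in $t$ and that $\partial_tu^t$ be bounded.

\begin{definition}\label{def:weak}
A family $\{u^t\}_{t\in I}$ of measurable functions in $\R^n$ is a \emph{weak field} if:
\begin{enumerate}[label=(\roman*)]
\item in $\overline\Omega\times I$, the function $u^t(x)$ is continuous, and strictly increasing in $t$;
\item for a.e.\ $x\in\Omega^c$, the function $t\mapsto u^t(x)$ is continuous and nondecreasing;
\item for each compact interval $J\subset I$ there are $\alpha>0$ and an open set $N\supset\overline\Omega$ with
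\[
\sup_{t\in J}\bigg\{\|u^t\|_{C^{2s+\alpha}(N)}+\int_{\R^n}\frac{|u^t(y)|}{1+|y|^{n+2s}}\d y\bigg\}<\infty .
\]
\end{enumerate}
\end{definition}

The leaf-parameter function is now defined, and continuous, for $x\in\overline\Omega$. We still write $u=u^{t_0}$. Let $\AdmW$ be the class of measurable functions $w$ such that $w=u$ a.e.\ in $\Omega^c$ and $u^{t_1}\le w\le u^{t_2}$ in $\Omega$ for some $t_1,t_2\in I$. It contains the competitors of Theorem~\ref{thm:main} and those of~\cite[Section~4]{CEF1}, since for them $t(x,w(x))$ is continuous in $\overline\Omega$.

For $x\in\Omega^c$, the integrals in $\lambda$ defining $A(x,y)$, $B(x,y)$, and $\Cal$ are understood to be zero. The leaves may have infinite energy, so we allow $\En$ and $\Cal$ to take the value $+\infty$.

\begin{theorem}\label{thm:weak}
Let $\{u^t\}_{t\in I}$ be a weak field and $t_0\in I$. Then statements {\rm(a)}, {\rm(b)}, and {\rm(c)} of Theorem~\ref{thm:main} hold, with the competitors of each leaf $u^{t_0}$ taken in $\AdmW$. Moreover, for all $w\in\AdmW$,
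\begin{equation}\label{repr}
\En(w)=\Cal(w)+\frac{c_{n,s}}{2}\iint_{\dom}\frac{\Exc(x,y)}{|x-y|^{n+2s}}\d x\d y,
\end{equation}
where $\Exc\ge0$ is given by \eqref{excess}.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:two} uses the leaf-parameter function only at points where $w\ne u$. Apart from this, it only needs $u^t(x)$ and $u^t(y)$ to be nondecreasing in $t$. Hence, for a.e.\ $(x,y)$, we have $\Exc(x,y)\ge0$ and
\begin{equation}\label{identity}
\tfrac12|w(x)-w(y)|^2=\tfrac12|u(x)-u(y)|^2+A(x,y)+A(y,x)+\Exc(x,y).
\end{equation}

Let $J\subset I$ be a compact interval containing $t_0$, $t_1$, and $t_2$. The function $u^{t(x,\lambda)}(y)$ is measurable, being continuous in $(x,\lambda)$ and measurable in $y$. For $x\in\Omega$ we have $\Ke(x-y)\le C_\varepsilon(1+|y|^{n+2s})^{-1}$. Thus, by (iii),
\[
\sup_{(x,t)\in\Omega\times J}\int_{\R^n}|u^t(x)-u^t(y)|\,\Ke(x-y)\d y<\infty .
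\]
Since $w-u$ is bounded in $\Omega$, it follows that $A(x,y)\Ke(x-y)$ is integrable and that \eqref{fubini} holds. Again by (iii), for small $|z|$ the second difference of $u^t$ is bounded by $C|z|^\beta$, with $\beta=\min\{2s+\alpha,2\}>2s$. Hence $\Ds_\varepsilon u^t\to\Ds u^t$ uniformly in $\Omega\times J$. This gives \eqref{ELform}, and with it \ref{C1}.

Now multiply \eqref{identity} by $\frac12\Ke(x-y)$, integrate over $\dom$, and let $\varepsilon\downarrow0$. The terms with $A$ have a finite limit, and monotone convergence applies to the other three. We obtain \eqref{repr}, and hence \ref{C2}. Statements (b) and (c) follow from \eqref{ELform} as before.
\end{proof}

Identity \eqref{repr} is the analogue of the Weierstrass representation formula, with the area $\Exc$ in the place of the excess function. It leads to uniqueness, a property obtained for nonlocal perimeters in~\cite{Cabre}.

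\begin{corollary}
Let $\{u^t\}_{t\in I}$ be a weak field satisfying \eqref{supersub}, with $\En(u)<\infty$. Assume that $t\mapsto u^t(y)$ is strictly increasing for all $y$ in a set $S\subset\Omega^c$ of positive measure. Then every minimizer of $\En$ in $\AdmW$ equals $u$ almost everywhere.

In particular, the minimizers in Theorem~\ref{thm:main}\,{\rm(b)} and {\rm(c)} are unique.
\end{corollary}

\begin{proof}
If $w$ is a minimizer, equality holds throughout \eqref{chain}, and \eqref{repr} gives $\Exc=0$ a.e.\ in $\Omega\times S$. But $\Exc=B$ a.e.\ in that set, and for $y\in S$ we have $B(x,y)>0$ whenever $w(x)\ne u(x)$.
\end{proof}

\appendix

\section{The two-point inequality for general Lagrangians}\label{sec:general}

The energies in~\cite{CEF2} have a Lagrangian $G(x,y,w(x),w(y))$ with $\partial^2_{ab}G(x,y,a,b)\le0$. Fix $x$ and $y$, drop them from the notation, and suppose that $G$ is $C^2$ in $(a,b)$. With the field and $w$ as in Section~\ref{sec:proof}, the counterpart of \eqref{two} is
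\begin{multline*}
G(u(x),u(y))+\int_{u(x)}^{w(x)}\partial_aG\big(\lambda,u^{t(x,\lambda)}(y)\big)\d\lambda\\
+\int_{u(y)}^{w(y)}\partial_bG\big(u^{t(y,\mu)}(x),\mu\big)\d\mu\le G(w(x),w(y)).
\end{multline*}
To prove it, let $\rho(\lambda,\mu)=-\partial^2_{ab}G(\lambda,\mu)\ge0$. By the fundamental theorem of calculus, the right-hand side minus the left-hand side equals
\[
\int_{u(x)}^{w(x)}\!\!\int_{u(y)}^{u^{t(x,\lambda)}(y)}\!\!\rho\d\mu\d\lambda
+\int_{u(y)}^{w(y)}\!\!\int_{u(x)}^{u^{t(y,\mu)}(x)}\!\!\rho\d\lambda\d\mu
-\int_{u(x)}^{w(x)}\!\!\int_{u(y)}^{w(y)}\!\!\rho\d\mu\d\lambda .
\]
This is \eqref{excess} with areas measured by $\rho\d\lambda\d\mu$, and it is nonnegative by the same covering argument. The resulting weighted form of Young's inequality is due to Mitroi and Niculescu~\cite{MN}.

\end{document}
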